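\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\dd{\delta}
\newcommand\Cs{C^\infty_{c,\sigma}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the strong energy inequality for the Navier--Stokes equations in unbounded domains with cusps and sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is a classical open question whether the three-dimensional Navier--Stokes equations in a general unbounded domain have weak solutions satisfying Leray's strong energy inequality. Farwig, Kozono and Sohr answered it for uniform $C^2$ domains. Assuming Hardy's inequality, we answer it for uniformly H\"older domains of exponent larger than $2/3$ and for uniformly locally John domains. The shape at infinity is arbitrary. The first class allows cusps at which the divergence has no bounded right inverse, and the second allows plates pierced by arbitrarily small holes. The proof uses no estimate of the Navier--Stokes pressure. It rests on a self-adjoint solenoidal cut-off operator built from scalar Darcy problems.
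\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^3$ be an unbounded domain. We study the problem
\begin{equation}\label{NS}
\begin{aligned}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi&=f,\quad \dive u=0,&&\text{in }(0,\infty)\times\Om,\\
u&=0,&&\text{on }(0,\infty)\times\partial\Om,\\
u(0)&=u_0,&&\text{in }\Om.
\end{aligned}
\end{equation}
Let $\Cs$ be the space of smooth divergence-free fields with compact support in $\Om$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the pairing of $L^2(\Om)$.

A \emph{weak solution} is a weakly continuous map $u:[0,\infty)\to H$ with $u(0)=u_0$ which lies in $L^2_{loc}([0,\infty);V)$ and satisfies \eqref{NS} against test fields in $\Cs$. It obeys the \emph{strong energy inequality} if
\begin{equation}\label{SEI}
\frac12\|u(t)\|^2+\int_s^t\|\nabla u\|^2\le\frac12\|u(s)\|^2+\int_s^t(f,u)
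\end{equation}
for $s=0$ and almost every $s>0$, and for all $t\ge s$.

Put $\dd(x):=\min\{1,\dist(x,\R^3\setminus\Om)\}$. All our results assume Hardy's inequality
\begin{equation}\label{Hardy}
\|v/\dd\|\le C\|v\|_{H^1},\qquad v\in H^1_0(\Om).
\end{equation}

We call $\Om$ \emph{uniformly $C^{0,\theta}$} if there are $r_0\in(0,1]$ and $\Lambda_0$ with the following property. For every $x_0\in\partial\Om$, in suitable orthonormal coordinates,
$$
\Om\cap B(x_0,r_0)=\{y_3>\omega(y')\}\cap B(x_0,r_0),
$$
where $|\omega(y')-\omega(z')|\le\Lambda_0|y'-z'|^\theta$ on $\R^2$. We begin with such domains.

\begin{theorem}\label{thmH}
Let $\Om$ be uniformly $C^{0,\theta}$ with $2/3<\theta\le1$, and assume \eqref{Hardy}. For all $u_0\in H$ and $f\in L^1_{loc}([0,\infty);L^2)$, problem \eqref{NS} has a weak solution satisfying \eqref{SEI}.
\end{theorem}

\begin{remark}\label{rem}
By Ancona \cite{An} and Lewis \cite{Lew}, an open set $G$ satisfies $\|v/\dist(\cdot,\partial G)\|\le C\|\nabla v\|$ on $H^1_0(G)$ if $\overline B(x,s)\setminus G$ has Newtonian capacity at least $cs$ for all $x\notin G$ and $s>0$. Apply this to the intersections of $\Om$ with unit cubes and use a partition of unity. Then \eqref{Hardy} follows from the same capacity condition for $\Om$ and $s\le1$. In particular, it holds if $|B(x,s)\setminus\Om|\ge cs^3$ for $x\in\partial\Om$ and $s\le1$.

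Thus Theorem \ref{thmH} applies to $\{x_3>\dist(x',\mathbb Z^2)^\theta\}$. For $\theta<1$ this domain has outward cusps, at which $\dive:H^1_0\to L^2$ has no bounded right inverse \cite{ADL}.
\end{remark}

The next theorem needs no graph representation. A bounded domain $G$ is \emph{$\Lambda_0$-John} if each of its points can be joined to a fixed centre by a curve $\gamma$, parametrized by arclength, with $\dist(\gamma(t),\partial G)\ge t/\Lambda_0$. We call $\Om$ \emph{uniformly locally John} if there are $r\in(0,1]$ and $\Lambda_0$ such that every $x\in\Om$ has a $\Lambda_0$-John domain $G_x$ with
$$
\Om\cap B(x,8r)\subset G_x\subset\Om\cap B(x,\Lambda_0).
$$

\begin{theorem}\label{thmJ}
The conclusion of Theorem \ref{thmH} holds in every uniformly locally John domain satisfying \eqref{Hardy}.
\end{theorem}

An example is the complement of the plates $n+[0,\frac12]^2\times\{0\}$, $n\in\mathbb Z^3$, each pierced by finitely many circular holes whose doubles are disjoint and lie in the plate. The number of holes per plate may be unbounded, and their radii may be arbitrarily small.

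\subsection{Motivation}

Leray \cite{Le} proved \eqref{SEI} in $\R^3$. The inequality allows a weak solution to be compared with the strong solution issued from almost any later time, and this comparison underlies his structure theorem. Hopf \cite{Ho} constructed weak solutions in arbitrary domains, but in an unbounded domain his method gives \eqref{SEI} only for $s=0$. The reason is that the approximate solutions might carry energy to spatial infinity; see Sohr \cite[Chapter V]{So}. Heywood \cite{He} obtained epochs of regularity in unbounded domains by avoiding \eqref{SEI}.

For smooth exterior domains, \eqref{SEI} is due to Galdi and Maremonti \cite{GM} and to Miyakawa and Sohr \cite{MS}, among others. The closest earlier work is that of Farwig, Kozono and Sohr \cite{FKS}, who treated all uniform $C^2$ domains by means of maximal regularity in $L^2+L^q$. These proofs estimate the pressure through the $L^q$ theory of the Stokes system. That theory has since been extended to exterior Lipschitz domains by Tolksdorf and Watanabe \cite{TW}. Wolf \cite{Wo} developed a local pressure on subdomains in which the divergence equation is solvable.

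These tools are not available up to the boundary in the setting of Theorem \ref{thmH}. We use instead the Darcy form $\int|u|^2\dd^{-2}$ on solenoidal fields. By \eqref{Hardy} it is controlled by the $H^1$ norm. Its resolvent reduces to a scalar equation, to which De Giorgi's truncation method \cite{DG} applies.

\subsection{Generalization to other domains}

Both theorems come from a criterion involving only scalar functions. For $\tau>0$ let
$$
m_\tau:=\frac{\dd^2}{\dd^2+\tau},\qquad d\nu_\tau:=m_\tau\,dx,\qquad
\|\phi\|_\tau^2:=\int_\Om|\phi|^2d\nu_\tau,
$$
and put $\|\phi\|_{1,\tau}^2:=\|\phi\|^2_\tau+\|\nabla\phi\|_\tau^2$. We call $\Om$ \emph{admissible} if there are $r,\kappa\in(0,1]$, $\alpha\in(1/2,1)$ and $\Lambda\ge8$ such that the following hold for all $x\in\Om$, $s,\tau\in(0,1]$ and $\phi\in H^1_{loc}(\Om)$.
\begin{itemize}
\item[(A1)] $\Om\cap B(x,r)$ contains a ball $B^x$ of radius $1/\Lambda$ on which $\dd\ge1/\Lambda$. Moreover $|\{y\in\Om\cap B(x,2r):\dd(y)<s\}|\le\Lambda s^\kappa$.
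\item[(A2)] $\displaystyle\inf_{c\in\R}\int_{\Om\cap B(x,8r)}|\phi-c|^2d\nu_\tau\le\Lambda\int_{\Om\cap B(x,\Lambda)}|\nabla\phi|^2d\nu_\tau$.
\item[(A3)] $\|\phi\|_\tau^2\le\Lambda\,(\nu_\tau\{\phi\ne0\}+\tau)^\alpha\,\|\phi\|_{1,\tau}^2$.
\end{itemize}

\begin{theorem}\label{thmG}
The conclusion of Theorem \ref{thmH} holds in every admissible domain satisfying \eqref{Hardy}.
\end{theorem}

Section 2 reduces Theorem \ref{thmG} to a time-independent statement, which is proved in Section 3. Sections 4 and 5 verify admissibility for the two classes above. We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $\Om$ unless stated otherwise.

\section{Reformulation}

Multiplication by a cut-off function is symmetric, but it does not preserve $V$. The following theorem provides a substitute with both properties.

\begin{theorem}\label{thmT}
Let $\Om$ be admissible, assume \eqref{Hardy}, and let $0<\e<1$. There are $\chi\in C^\infty(\R^3;[0,1])$ with
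\begin{equation}\label{chi}
\chi=0\text{ in }B(0,1/\e),\qquad 1-\chi\in C_c^\infty(\R^3),\qquad|\nabla\chi|\le\e,
\end{equation}
and a self-adjoint operator $T$ on $H$ with $0\le T\le I$ and $TV\subset V$, such that $Ku:=Tu-\chi u$ satisfies, for all $u,b\in V$,
\begin{align}
\|Ku\|_{H^1}&\lesssim\e\|u\|_{H^1},\label{K1}\\
\big\||b|\,|Ku|\big\|&\lesssim\e\big(\|b\|\,\|b\|_{H^1}\|u\|\,\|u\|_{H^1}\big)^{1/2}.\label{K2}
\end{align}
\end{theorem}

\begin{proposition}
Theorem \ref{thmT} implies Theorem \ref{thmG}.
\end{proposition}

\begin{proof}
Let $P:L^2\to H$ be the orthogonal projection, $A$ the Stokes operator, and $J_n:=1_{[0,n]}(A)$. Then $J_n$ is a contraction on $H$ and on $V$, and it maps $H$ boundedly into $V$. Consider
\begin{equation}\label{app}
u_n'+Au_n+(J_nu_n)\cdot\nabla u_n=Pf\quad\text{in }V',\qquad u_n(0)=u_0.
\end{equation}
If the advecting field is replaced by $J_nv$ with $v\in C([0,t_0];H)$, the linear problem has a unique solution, and it satisfies the energy equality. The bound $|(b\cdot\nabla u,\xi)|\le\|b\|_{L^6}\|u\|_{L^3}\|\nabla\xi\|$ shows that the solution map is Lipschitz on $C([0,t_0];H)$ with constant $O(t_0^{1/4})$, depending only on $n$ and the energy bound. Hence \eqref{app} has a global solution satisfying \eqref{SEI} with equality. For fixed $t_*$, the sequence $u_n$ is bounded in $L^\infty(0,t_*;H)\cap L^2(0,t_*;V)$.

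The operator $T$ is symmetric on $H$ and bounded on $V$, so $\frac d{dt}(Tu_n,u_n)=2\langle u_n',Tu_n\rangle$. With $b=J_nu_n$ we have
$$
(\nabla u_n,\nabla(\chi u_n))\ge-\e\|u_n\|^2_{H^1},\qquad
(b\cdot\nabla u_n,\chi u_n)=-\frac12\int_\Om|u_n|^2\,b\cdot\nabla\chi .
$$
The last integral is $O(\e\|u_n\|\,\|u_n\|_{H^1}^2)$. The terms containing $Ku_n$ are bounded by \eqref{K1} and \eqref{K2}. Thus, for $t\le t_*$,
$$
(Tu_n(t),u_n(t))\le(Tu_0,u_0)+C\int_0^{t_*}\|TPf\|\,dt+C\e,
$$
where $C$ depends on the data and $t_*$ but not on $n$ or $\e$.

By \eqref{chi}, \eqref{K1} and $\|T\|\le1$, the operators $T$ tend strongly to zero on $H$ as $\e\to0$. So the right-hand side tends to zero. Also $\int\chi|u_n|^2\le(Tu_n,u_n)+C\e\|u_n\|_{H^1}^2$. Integration in time gives
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_n\int_0^{t_*}\!\!\int_{\Om\setminus B(0,R)}|u_n|^2=0.
\end{equation}

For $\xi\in\Cs$ the functions $(u_n,\xi)$ are equicontinuous. Along a subsequence, $u_n(t)$ therefore converges weakly, for every $t$, to a weakly continuous $u(t)$. The zero extensions are bounded in $L^2(0,t_*;H^1(\R^3))$, so Friedrichs' lemma gives strong convergence in $L^2((0,t_*)\times B(0,R))$. By \eqref{tight}, both $u_n$ and $J_nu_n$ converge to $u$ in $L^2(0,t_*;H)$. Hence $u$ is a weak solution. Along a further subsequence, $\|u_n(s)\|\to\|u(s)\|$ for almost every $s$. For these $s$ and for $s=0$, the energy equality and weak lower semicontinuity give \eqref{SEI}.
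\end{proof}

\section{Proof of Theorem \ref{thmT}}

We first choose $\chi$. We then estimate its commutator with the Darcy resolvent, globally and on Whitney balls. The operator $T$ is obtained by integrating over the resolvent parameter.

Let $Y\subset H$ be the closure of $\Cs$ in the norm $\|u\|_Y:=\|u/\dd\|$. By \eqref{Hardy}, $V\subset Y$. By de Rham's theorem, the annihilator of $Y$ among the fields $F$ with $\dd F\in L^2$ is the Hilbert space
$$
\mathcal G:=\{\nabla\phi:\ \phi\in H^1_{loc}(\Om),\ \dd\nabla\phi\in L^2\}.
$$
The \emph{Whitney balls} are $W=B(x,\ell)$ with $x\in\Om$ and $\ell=r\dd(x)/8$. Fix a cover of $\Om$ by such balls $W_j$ for which the $4W_j$ have bounded overlap. The div--curl identity and Sobolev's inequality give
\begin{equation}\label{dc}
\|v\|_{L^6(W)}+\|\nabla v\|_{L^2(W)}\lesssim\big\||\dive v|+|\curl v|+|v|/\dd\big\|_{L^2(2W)}.
\end{equation}

\begin{lemma}\label{lemV}
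$Y\cap H^1(\Om)=V$.
\end{lemma}

\begin{proof}
Let $v\in Y\cap H^1$. Since $v/\dd\in L^2$, we have $v\in H^1_0$. A functional in $H^{-1}$ which vanishes on $\Cs$ has the form $\nabla p$ with $p\in L^2_{loc}$. Let $p_j$ be the mean of $p$ on $2W_j$. Ne\v cas' inequality on balls and the bounded overlap give $\sum_j\|p-p_j\|^2_{L^2(2W_j)}\lesssim\|\nabla p\|^2_{H^{-1}}$.

Take a partition of unity $\xi_j$ subordinate to the $2W_j$ with $|\nabla\xi_j|\lesssim1/\dd$, and put $\bar p=\sum\xi_jp_j$. Then $p-\bar p\in L^2$ and $\nabla\bar p=\sum(p_j-p)\nabla\xi_j\in\mathcal G$. By density and \eqref{Hardy},
$$
\langle\nabla p,v\rangle=-(p-\bar p,\dive v)+(\nabla\bar p,v)=0.
$$
The Hahn--Banach theorem gives $v\in V$.
\end{proof}

\subsection{Decomposition}

We start with a standard truncation argument; compare \cite{BCLS}.

\begin{lemma}\label{lemE}
For $0<\tau\le1$ and measurable $E\subset\Om$,
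\begin{equation}\label{E}
\int_E|\phi|^2d\nu_\tau\lesssim(\nu_\tau(E)+\tau)^\alpha\|\phi\|^2_{1,\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|\phi\|_{1,\tau}=1$ and $0<\nu_\tau(E)\le1$. Put $t_j=\inf\{t\ge0:\nu_\tau\{|\phi|>t\}\le2^{-j}\}$, so that $t_0\le1$. By (A3), $\|(|\phi|-t_j)_+\|_\tau^2\lesssim(2^{-j}+\tau)^\alpha$. Hence $t_{j+1}-t_j\lesssim2^{j/2}(2^{-j}+\tau)^{\alpha/2}$. These bounds grow geometrically because $\alpha<1$, so $t_j$ satisfies the same bound. Choose $j$ with $2^{-j-1}<\nu_\tau(E)\le2^{-j}$ and use $|\phi|\le t_j+(|\phi|-t_j)_+$.
\end{proof}

Let $\{x_i\}$ be a maximal $r$-separated subset of $\Om$. Let $\zeta_i$ be a uniformly Lipschitz partition of unity on $\Om$, with $\zeta_i$ vanishing outside $B(x_i,2r)$. For $\nabla\phi\in\mathcal G$ let $c_i$ be the mean of $\phi$ on $B^{x_i}$, and write
$$
\phi=\phi_0+\phi_1,\qquad\phi_0:=\sum_i\zeta_i(\phi-c_i),\qquad\phi_1:=\sum_i\zeta_ic_i .
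$$

\begin{lemma}\label{lemD}
Let $\beta:=\alpha\kappa/2$. For $0<\tau\le1$,
\begin{equation}\label{dec}
\|\nabla\phi_1\|\lesssim\|\dd\nabla\phi\|,\qquad
\|\phi_0\|_\tau\le\|\phi_0\|_{\tau^{1+\beta}}\lesssim\|\nabla\phi\|_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Since $m_\tau\gtrsim1$ on $B^{x_i}$, we may take $c=c_i$ in (A2) at the cost of a larger constant. If $|x_i-x_j|<4r$, then $B^{x_j}\subset B(x_i,8r)$. So (A2) with $\tau=1$ gives $|c_i-c_j|\lesssim\|\dd\nabla\phi\|_{L^2(\Om\cap B(x_i,\Lambda))}$. The first estimate follows from
\begin{equation}\label{phi1}
\nabla\phi_1=\sum_{i,j}(c_i-c_j)\,\zeta_j\nabla\zeta_i .
\end{equation}

Next, (A2) gives $\sum_i\|\zeta_i(\phi-c_i)\|_{1,\tau}^2\lesssim\|\nabla\phi\|^2_\tau$. Hence $\|\phi_0\|_\tau\lesssim\|\nabla\phi\|_\tau$. Applying \eqref{E} and (A1) to each term, we also get
$$
\int_{\{\dd^2<\tau\}}|\phi_0|^2d\nu_\tau\lesssim\tau^\beta\|\nabla\phi\|_\tau^2 .
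$$
To finish, note that $m_\tau\le m_{\tau^{1+\beta}}\le\tau^{-\beta}m_\tau$ everywhere, and that $m_{\tau^{1+\beta}}\le2m_\tau$ where $\dd^2\ge\tau$.
\end{proof}

We select $\chi$ by the convexity argument that produces quasicentral approximate units in operator algebras \cite{Ar}.

\begin{lemma}\label{lemchi}
There is $\chi\in C^\infty(\R^3;[0,1])$ satisfying \eqref{chi} such that
\begin{equation}\label{small}
\|P(\chi\nabla\phi_1)\|\le\e\|\dd\nabla\phi\|,\qquad\nabla\phi\in\mathcal G.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_n=\eta(\cdot/n)$, where $\eta\in C^\infty_c(\R^3;[0,1])$ equals $1$ on $B(0,1)$. Define $L_n:\mathcal G\to H$ by $L_n\nabla\phi=P(\eta_n\nabla\phi_1)$. By \eqref{dec} and \eqref{phi1}, these operators are uniformly bounded and have finite rank. They tend strongly to zero because $P\nabla\phi_1=0$.

The dual of the space of compact operators is the trace class, so $L_n\to0$ weakly in that space. By Mazur's lemma there are finite convex combinations $\sum\lambda_nL_n$ of norm at most $\e$ involving only arbitrarily large $n$. Take $\chi=1-\sum\lambda_n\eta_n$.
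\end{proof}

This $\chi$ is fixed from now on. Integration by parts and the density of $\Cs$ in $Y$ give
\begin{equation}\label{ibp}
(\chi\nabla\phi,\xi)=\big(P(\chi\nabla\phi_1)-\phi_0\nabla\chi,\ \xi\big),\qquad\xi\in Y,\quad\nabla\phi\in\mathcal G.
\end{equation}

\subsection{Darcy problem in the whole domain}

Let $D\ge I$ be the self-adjoint operator on $H$ associated with the form $\|u\|_Y^2$. Note that $m_\tau^{-1}=1+\tau\dd^{-2}$. If $\dd F\in L^2$, define $R_\tau F\in Y$ by
$$
(m_\tau^{-1}R_\tau F,\xi)=(F,\xi)\quad\text{for all }\xi\in Y.
$$
On $L^2$ we have $R_\tau=(I+\tau D)^{-1}P$. In general $R_\tau F=m_\tau(F-\nabla q)$ with $\nabla q\in\mathcal G$, and
\begin{equation}\label{R}
\|F-\nabla q\|_\tau^2+\|\nabla q\|_\tau^2=\|F\|_\tau^2,\qquad\|R_\tau F\|_Y\le\tau^{-1}\|\dd F\|.
\end{equation}

For $w\in H$ write $v:=R_\tau w=m_\tau(w-\nabla q)$ and $R_\tau(\chi w)=m_\tau(\chi w-\nabla\tilde q)$. The commutator is
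$$
C_\tau w:=R_\tau(\chi w)-\chi R_\tau w=m_\tau z,\qquad z:=\chi\nabla q-\nabla\tilde q .
$$
Since $\nabla m_\tau=2m_\tau(1-m_\tau)\nabla\dd/\dd$, we have
\begin{equation}\label{curl}
\begin{aligned}
\dive C_\tau w&=-v\cdot\nabla\chi,\\
\curl C_\tau w&=2(1-m_\tau)\frac{\nabla\dd}{\dd}\times C_\tau w+m_\tau\nabla\chi\times\nabla q.
\end{aligned}
\end{equation}
By \eqref{R}, the two terms containing $\nabla\chi$ have $L^2$ norm at most $\e\|w\|$.

\begin{lemma}\label{lemC}
Let $\gamma:=\beta/(2+2\beta)$. For $0<\tau\le1$,
\begin{equation}\label{z}
\|C_\tau w\|\le\|z\|_\tau\lesssim\e\|w\|.
\end{equation}
Moreover $C_\tau w=R_\tau h+e$, where $h\in H$ and
\begin{equation}\label{he}
\|h\|\lesssim\e\|w\|,\qquad\|e/\dd\|\lesssim\e\,\tau^{\gamma-1/2}\|w\|.
\end{equation}
For $\tau\ge1$ we have $\|C_\tau w/\dd\|\lesssim\e\|w\|$.
\end{lemma}

\begin{proof}
Let $\tau\le1$ and $\rho:=\tau^{1/(1+\beta)}\ge\tau$. Project $\chi v$ orthogonally onto $Y$ in $L^2(m_\rho^{-1}dx)$. The remainder is $k=m_\rho\nabla\phi$ with $\nabla\phi\in\mathcal G$. By \eqref{ibp}, \eqref{small}, \eqref{dec} and $\dd^2\le2m_\rho$,
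$$
\|\nabla\phi\|_\rho^2=(\chi v,\nabla\phi)\le\e\|m_\tau^{-1/2}v\|\big(\|\dd\nabla\phi\|+\|\phi_0\|_\tau\big)\lesssim\e\|w\|\,\|\nabla\phi\|_\rho .
$$
Therefore
\begin{equation}\label{k}
\chi v-k\in Y,\qquad\|k\|+\rho^{1/2}\|k/\dd\|\lesssim\e\|w\|.
\end{equation}

Apply $R_\tau$ to the identity $\chi w=m_\tau^{-1}(\chi v-k)+m_\tau^{-1}k+\chi\nabla q$. With \eqref{ibp}, this gives
\begin{equation}\label{rep}
C_\tau w=-k+R_\tau\big(k+\tau\dd^{-2}k+y\big),\qquad y:=P(\chi\nabla q_1)-q_0\nabla\chi .
\end{equation}
Put $\sigma:=\tau^{1+\beta}$. By \eqref{dec}, \eqref{small} and \eqref{R}, $\|y\|_\tau\le\|y\|_\sigma\lesssim\e\|w\|$. Taking the $L^2(m_\tau^{-1}dx)$ norm in \eqref{rep} proves \eqref{z}.

Let $y'=y1_{\{\dd^2\ge\sigma\}}$ and $y''=y-y'$. Then $\|y'\|+\sigma^{-1/2}\|\dd y''\|\lesssim\e\|w\|$. Set
$$
h:=P(k+y'),\qquad e:=-k+R_\tau(\tau\dd^{-2}k+y'').
$$
By \eqref{R} and \eqref{k}, $\|e/\dd\|\lesssim\e(\rho^{-1/2}+\tau^{-1}\sigma^{1/2})\|w\|$. This proves \eqref{he}.

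If $\tau\ge1$, then $\dd^2/2\le\tau m_\tau\le\dd^2$. So \eqref{R} gives $\|v\|_Y+\|\dd\nabla q\|\lesssim\|w\|$. Construct $k$ with $\rho=1$. As above, $\|k/\dd\|+\|\dd y\|\lesssim\e\|w\|$. The last assertion now follows from \eqref{rep} and \eqref{R}.
\end{proof}

\subsection{Darcy problem in Whitney balls}

The next estimate limits the concentration of $C_\tau w$ near the boundary. It is what controls the convective term.

\begin{lemma}\label{lemL}
For $0<\tau\le1$ and every Whitney ball $W=B(x,\ell)$,
\begin{equation}\label{L6}
\|C_\tau w\|_{L^6(W)}\lesssim\e\big(m_\tau(x)\,\ell^{-1/2}+\tau^{(\alpha-1)/2}\big)\|w\|.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\e\|w\|=1$. Write $\nu=\nu_\tau$, $m=m_\tau(x)$ and $U_s=\Om\cap B(x,sr)$.

\emph{Step 1: a scalar equation.} The gradient of $\chi(x)q-\tilde q$ is $z+(\chi(x)-\chi)\nabla q$. By \eqref{chi}, \eqref{R} and \eqref{z}, its norm in $L^2(\Om\cap B(x,\Lambda),\nu)$ is $O(1)$. Choose constants $c$ and $c'$ by applying (A2) to $q$ and to $\chi(x)q-\tilde q$. Set
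$$
p:=\chi(x)q-\tilde q-c'+(\chi-\chi(x))(q-c),\qquad F:=(q-c)\nabla\chi .
$$
Then $\nabla p=z+F$. The functions $p$ and $\e(q-c)$, and their gradients, are $O(1)$ in $L^2(U_8,\nu)$. After a cut-off, Lemma \ref{lemE} gives
\begin{equation}\label{pF}
\int_E(p^2+|F|^2)\,d\nu\lesssim(\nu(E)+\tau)^\alpha,\qquad E\subset U_7.
\end{equation}

Let $g:=(w-\nabla q)\cdot\nabla\chi$, so that $\|g\|_\tau\le1$. Suppose that $\|\phi\|_{1,\tau}<\infty$ and that $\phi$ vanishes outside $U_7$. Since $(R_\tau(\chi w),\nabla\phi)=0$ and $(v,\nabla(\chi\phi))=0$, we obtain
\begin{equation}\label{eqp}
\int\nabla p\cdot\nabla\phi\,d\nu=\int(F\cdot\nabla\phi+g\phi)\,d\nu .
\end{equation}

\emph{Step 2: a stopped De Giorgi iteration.} Let $t\ge0$. Let $0\le\zeta\le1$ be Lipschitz and vanish outside $B(x,7r)$. Put $E=\{p>t,\ \zeta\ne0\}$ and $N=1+\|\nabla\zeta\|^2_{L^\infty}$. Test \eqref{eqp} with $\zeta^2(p-t)_+$. We use \eqref{pF}, and we bound the term containing $g$ by (A3). This gives the first of the following estimates, and (A3) then gives the second:
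\begin{equation}\label{cac}
\begin{aligned}
\|\zeta(p-t)_+\|_{1,\tau}^2&\lesssim N(\nu(E)+\tau)^\alpha,\\
\|\zeta(p-t)_+\|_\tau^2&\lesssim N(\nu(E)+\tau)^{2\alpha}.
\end{aligned}
\end{equation}
For $M\ge1$ let $a_n:=\nu\big(\{p>M(1-2^{-n})\}\cap U_{6+2^{-n}}\big)$. Then $a_0\lesssim1$, and \eqref{cac} yields
$$
a_{n+1}\lesssim16^nM^{-2}(a_n+\tau)^{2\alpha}.
$$
Suppose that $a_n>\tau$ for all $n$. Then $a_{n+1}\lesssim16^nM^{-2}a_n^{2\alpha}$. Since $2\alpha>1$, this forces $a_n\to0$ when $M$ is large, depending only on $\Om$. That contradicts $a_n>\tau$.

Fix such an $M$. We have shown that $\nu(\{p>M\}\cap U_6)\le\tau$, and the same holds for $-p$. By \eqref{cac},
\begin{equation}\label{tail}
\int_{U_5\cap\{|p|>M\}}|\nabla p|^2d\nu\lesssim\tau^\alpha .
\end{equation}

\emph{Step 3: the local energy.} Let $\zeta$ equal $1$ on $2W$, vanish outside $4W$, and satisfy $|\nabla\zeta|\lesssim1/\ell$. On $4W$ the weight $m_\tau$ is comparable to $m$. Test \eqref{eqp} with $\zeta^2\max\{-M,\min\{p,M\}\}$ and add \eqref{tail}. Young's inequality and \eqref{pF} give
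$$
\int_{2W}|z|^2d\nu\lesssim m\ell+\tau^\alpha+(m\ell^3)^\alpha+(m\ell^3)^{1/2}\lesssim m\ell+\tau^\alpha .
$$
The last step is clear if $\dd(x)^2\ge\tau$, because then $m\ge1/2$. Otherwise use $m\ell^3\le\tau$ and $(m\ell^3)^{1/2}\le m\ell+\ell^2\le m\ell+\tau$.

Since $m^{1/2}/\ell\lesssim\tau^{-1/2}$, it follows that
$$
\|C_\tau w/\dd\|_{L^2(2W)}\lesssim m\ell^{-1/2}+\tau^{(\alpha-1)/2}.
$$
Together with \eqref{dc} and \eqref{curl}, this proves \eqref{L6}.
\end{proof}

\subsection{End of the proof}

Let $\psi(t):=(1+t)^{-1}-(1+2t)^{-1}$ and $c_0^{-1}:=\int_0^\infty\psi(t)^2\,dt/t$. Put $\Psi_\tau:=R_\tau-R_{2\tau}$, which equals $\psi(\tau D)$ on $H$. Define $T$ by
\begin{equation}\label{defT}
(Tu,\xi):=c_0\int_0^\infty(\chi\Psi_\tau u,\Psi_\tau\xi)\,\frac{d\tau}\tau,\qquad u,\xi\in H .
\end{equation}
The spectral theorem gives $c_0\int_0^\infty\Psi_\tau^2\,d\tau/\tau=I$ on $H$. Hence $T$ is self-adjoint and $0\le T\le I$.

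Let $u\in V$. From $\Psi_\tau(\chi w)=\chi\Psi_\tau w+(C_\tau-C_{2\tau})w$ and a change of variable we obtain
\begin{equation}\label{Krep}
Ku=\int_0^\infty C_\tau w_\tau\,\frac{d\tau}\tau,\qquad w_\tau:=c_0(\Psi_\tau-\Psi_{\tau/2})u .
\end{equation}
Since $D\ge I$, the spectral theorem also gives
\begin{equation}\label{w}
\begin{gathered}
\|w_\tau\|\lesssim\min\big\{\tau^{1/2}\|u\|_Y,\ \tau^{1/4}\|u\|^{1/2}\|u\|_Y^{1/2},\ \tau^{-1}\|u\|\big\},\\
\int_0^\infty\|w_\tau\|^2\frac{d\tau}{\tau^2}\lesssim\|u\|_Y^2 .
\end{gathered}
\end{equation}
The same bounds hold for $\Psi_\tau u$. In particular \eqref{Krep} converges absolutely in $L^2$.

We have $\int_0^\infty\|D^{1/2}R_\tau\xi\|^2d\tau=\|\xi\|^2$ for $\xi\in H$. By duality, every measurable family $h_\tau\in L^2$ satisfies
\begin{equation}\label{quad}
\Big\|\int_0^\infty R_\tau h_\tau\,\frac{d\tau}\tau\Big\|_Y^2\le\int_0^\infty\|h_\tau\|^2\frac{d\tau}{\tau^2}.
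\end{equation}
Applied to \eqref{defT}, this shows that $Tu\in Y$.

Now insert Lemma \ref{lemC} into \eqref{Krep}. We use \eqref{quad} for the terms $R_\tau h$, and the triangle inequality for the terms $e$ and for $\tau\ge1$. By \eqref{w},
\begin{equation}\label{KY}
\|Ku/\dd\|\lesssim\e\|u\|_Y\Big(1+\int_0^1\tau^\gamma\frac{d\tau}\tau+\int_1^\infty\frac{d\tau}{\tau^2}\Big)\lesssim\e\|u\|_Y .
\end{equation}

By \eqref{curl} and \eqref{w}, $\|\dive Ku\|\lesssim\e\|u\|_Y$. Up to a term with the same bound, $\curl Ku$ equals
$$
2\,\frac{\nabla\dd}\dd\times\Big(Ku-\int_0^\infty m_\tau C_\tau w_\tau\,\frac{d\tau}\tau\Big).
$$
At each point $\int_0^\infty m_\tau^2\dd^{-2}d\tau=1$. So the Cauchy--Schwarz inequality and Lemma \ref{lemC} give
$$
\Big\|\frac1\dd\int_0^\infty m_\tau C_\tau w_\tau\,\frac{d\tau}\tau\Big\|^2\le\int_0^\infty\|C_\tau w_\tau\|^2\frac{d\tau}{\tau^2}\lesssim\e^2\|u\|_Y^2 .
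$$
Thus $\|\curl Ku\|\lesssim\e\|u\|_Y$. Summing the squares of \eqref{dc} over the $W_j$, and using \eqref{KY} and \eqref{Hardy}, we obtain \eqref{K1}. Hence $Tu=\chi u+Ku\in Y\cap H^1=V$ by Lemma \ref{lemV}.

It remains to prove \eqref{K2}. Let $W=B(x,\ell)$ be a Whitney ball. For $\tau\ge1$, Lemma \ref{lemC}, \eqref{dc} and \eqref{curl} give $\|C_\tau w\|_{L^6(W)}\lesssim\e\|w\|$. For $\tau\le1$ we use Lemma \ref{lemL}. Since $\alpha>1/2$ and $\int_0^\infty\tau^{1/4}m_\tau(x)\,d\tau/\tau=C\dd(x)^{1/2}$, we have
$$
\int_0^1\tau^{1/4}\big(m_\tau(x)\ell^{-1/2}+\tau^{(\alpha-1)/2}\big)\frac{d\tau}\tau\lesssim1 .
$$
By \eqref{Krep} and \eqref{w}, it follows that
$$
\sup_j\|Ku\|_{L^6(W_j)}\lesssim\e\|u\|^{1/2}\|u\|_Y^{1/2}.
$$
On the other hand, Sobolev's inequality on $W_j$ and \eqref{Hardy} give
$$
\sum_j\|b\|^2_{L^3(W_j)}\lesssim\sum_j\|b\|_{L^2(W_j)}\big\||\nabla b|+|b|/\dd\big\|_{L^2(W_j)}\lesssim\|b\|\,\|b\|_{H^1}.
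$$
H\"older's inequality on each $W_j$ now yields \eqref{K2}. This proves Theorem \ref{thmT}, and with it Theorem \ref{thmG}.

\section{Proof of Theorem \ref{thmH}}

We show that $\Om$ is admissible with $\kappa=\theta$ and $\alpha=2\theta/(2+\theta)$. Note that $\alpha>1/2$ exactly when $\theta>2/3$.

Let $x_0\in\partial\Om$ and $G=\{y_3>\omega(y')\}$. On $\Om\cap B(x_0,r_0/2)$ the function $\dd$ equals $d_G:=\dist(\cdot,\partial G)$. For $y\in\overline G$ and $0\le t\le1$,
\begin{equation}\label{up}
d_G(y+te_3)\ge\max\{d_G(y),\ 2c_1t^{1/\theta}\},
\end{equation}
where $c_1\in(0,1)$ depends only on $\Lambda_0$ and $\theta$. This gives both parts of (A1) for any fixed small $r$, once $\Lambda$ is large.

For (A2), let $t_0=r_0/8$ and choose $r$ with $24r<t_0$ and $8r<c_1t_0^{1/\theta}$. If $\dd(x)\ge16r$, the ordinary Poincar\'e inequality applies. Otherwise use a chart centred within $16r$ of $x$, and let $U=\Om\cap B(x,8r)$. By \eqref{up}, $m_\tau$ does not decrease in the direction $e_3$. Hence
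$$
\int_U|\phi-\phi(\cdot+t_0e_3)|^2d\nu_\tau\lesssim\int_{\Om\cap B(x,1)}|\nabla\phi|^2d\nu_\tau .
$$
The set $U+t_0e_3$ lies in the ball $B(x+t_0e_3,8r)$, on which $\dd\ge8r$. Poincar\'e's inequality on this ball completes the proof of (A2).

For (A3), assume $\|\phi\|_{1,\tau}<\infty$ and let $a:=\nu_\tau\{\phi\ne0\}+\tau$. We may assume that $a$ is small. By a partition of unity we may also assume that $\phi$ is supported either in $\{\dd\ge r_0/32\}$ or in a ball $B(x_0,r_0/8)$ with $x_0\in\partial\Om$. In the first case, Sobolev's inequality gives (A3) with exponent $2/3\ge\alpha$.

In the second case let $U=\Om\cap B(x_0,r_0/8)$. For a large constant $L$, put
$$
s:=La^{\theta/(2+\theta)},\qquad\ell:=c_1s^{1/\theta},\qquad Z:=\{z:|z'|<\ell,\ s<z_3<2s\}.
$$
We choose $L$ so that $\ell^2\ge\tau$ and $|Z|\ge16a$. Join $y\in U$ to $y+z$, $z\in Z$, first vertically and then horizontally. By \eqref{up}, $\dd\ge\dd(y)/2$ along this path, and $\dd(y+z)\ge\ell$. Let $\bar\phi(y)$ be the mean of $\phi$ on $y+Z$. Integration along the paths gives
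$$
\|\phi-\bar\phi\|_{L^2(U,\nu_\tau)}\lesssim s\|\nabla\phi\|_\tau .
$$
On $y+Z$ we have $m_\tau\ge1/2$, so $\phi$ is nonzero there on a set of Lebesgue measure at most $2a$. By the Cauchy--Schwarz inequality and Fubini's theorem,
$$
\|\bar\phi\|^2_{L^2(U,\nu_\tau)}\le\frac{4a}{|Z|}\|\phi\|_\tau^2\le\frac14\|\phi\|_\tau^2 .
$$
Thus $\|\phi\|_\tau^2\lesssim s^2\|\nabla\phi\|^2_\tau$, which gives (A3). Theorem \ref{thmH} now follows from Theorem \ref{thmG}.

\section{Proof of Theorem \ref{thmJ}}

We show that $\Om$ is admissible with $\alpha=2/3$. We use the improved Poincar\'e inequality of Hurri-Syrj\"anen \cite{HS}: on a $\Lambda_0$-John domain $G$,
$$
\inf_c\|\phi-c\|_{L^2(G)}\le C(\Lambda_0)\,\|\dist(\cdot,\partial G)\nabla\phi\|_{L^2(G)},\qquad\phi\in H^1_{loc}(G).
$$
On $G_x$ we have $\dist(\cdot,\partial G_x)^2\lesssim\dd^2\le2m_\tau$, so (A2) follows.

Since $\Om$ is unbounded and connected, $G_x$ has diameter at least $8r$. Its centre is therefore at distance $\gtrsim1$ from $\partial G_x$. Following the John curve from $x$ for length $r/2$, or until it reaches the centre, we find the ball $B^x$ of (A1).

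Let $\phi$ vanish on $\{\dd\ge1/\Lambda\}$, and hence on every $B^x$. Summing the Poincar\'e inequality over a maximal $r$-separated set of points $x$ gives
\begin{equation}\label{P0}
\|\phi\|\lesssim\|\dd\nabla\phi\|.
\end{equation}
For small $s$ put $\eta_s:=\min\{1,(2-\dd/s)_+\}$ and $\mu(s):=\int_{\Om\cap\{\dd<s\}}e^{-2|y-x|}dy$. Apply \eqref{P0} to $\eta_se^{-|\cdot-x|}$. This gives
$$
\mu(s)\le C\big(\mu(2s)-\mu(s)\big)+Cs^2\mu(2s).
$$
Hence $\mu(s)\le\vartheta\mu(2s)$ for small $s$, with a fixed $\vartheta<1$. Iteration gives the second part of (A1).

For (A3), let $a:=\nu_\tau\{\phi\neq0\}+\tau$ be small, and let $s:=La^{1/3}$ with $L$ large. On any ball $B(y,s/2)$ with $\dd(y)\ge s$, we have $m_\tau\ge1/2$, and $\phi$ vanishes on at least half of the ball. Poincar\'e's inequality on these balls gives
$$
\|\phi\|_{L^2(\{\dd\ge s\})}\lesssim s\|\nabla\phi\|_\tau .
$$
On $\{\dd<2s\}$ we have $\dd^2=m_\tau(\dd^2+\tau)\lesssim s^2m_\tau$. So \eqref{P0} gives
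$$
\|\eta_s\phi\|\lesssim s\|\nabla\phi\|_\tau+\|\phi\|_{L^2(\{\dd\ge s\})}\lesssim s\|\nabla\phi\|_\tau .
$$
These two estimates prove (A3). Theorem \ref{thmJ} now follows from Theorem \ref{thmG}.

\section{Conclusions and perspectives}

Under Hardy's inequality and the scalar conditions (A1)--(A3), the approximations \eqref{app} are relatively compact in $L^2(0,t_*;L^2(\Om))$, and their limits satisfy the strong energy inequality. The conditions allow cusps and sieves, and they place no restriction on the number or shape of the outlets to infinity.

The question for a completely arbitrary unbounded domain is not settled here. Our argument uses \eqref{Hardy} to embed $V$ in the Darcy space $Y$. It uses $\alpha>1/2$ twice, in the iteration of Lemma \ref{lemL} and in the integral leading to \eqref{K2}, and this is the origin of the restriction $\theta>2/3$. We do not know whether either assumption can be removed.

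\end{document}
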